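# Photon Yield and Continuous Operation of a Self-Induced Superradiant Maser

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dense ensemble of nitrogen-vacancy spins in a microwave cavity can mase for a millisecond after its first superradiant burst. Kersten *et al.* traced this to dipolar refilling of a spectral hole by simulating approximate equations, and suggested that microwave re-excitation could sustain the emission. Here we prove the mechanism and determine how far it can be extended. Keeping all quantum correlations within a spin cluster, we show that any connected dipolar network drains the ensemble to or below threshold. Without interactions, the yield vanishes in the limit of a broad line. From the full master equation we derive an entropy bound that holds for arbitrary microwave drives. It excludes sustained masing without spin-lattice relaxation. With relaxation it limits the flux of $N\gg1$ spins to $0.14\,C_0N/T_1$, where $C_0$ is the homogeneous cooperativity, and a pulse sequence reaches about 90% of this value in the bad-cavity limit. Finally, we show that gating the dipolar contact to a periodically inverted reservoir gives a stable continuous-wave maser without optical pumping.

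---

An inverted ensemble can release its energy in one collective burst [1]. In a solid with a broad line, the burst mainly empties the spins near the cavity frequency, and independent emitters stop radiating collectively once these fall below threshold [2]. Kersten *et al.* [3] found that dense nitrogen-vacancy (NV) centers go on to produce revival pulses and then quasi-continuous masing. They explained this by dipolar flip-flops that carry inversion back into the spectral hole. Their simulations drop three-spin terms, eliminate spin-spin coherences adiabatically and factorize the remaining correlations. They also proposed that repeated re-excitation of off-resonant spins could replace optical pumping.

The room-temperature diamond maser [4] and the recent continuous and pulsed superradiant sources in diamond [5,6] and rare-earth crystals [7] are all pumped optically, as is a proposed inversionless maser [8]. Microwave-pumped gain based on spin-spin coupling [9] has been obtained with multilevel ions or a second spin species [10,11]. To our knowledge, there is no proof of the self-induced effect, and it is not known whether, or at what power, it can be sustained. In this work we answer these questions analytically.

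We consider the master equation behind Ref. [3], supplemented by spin-lattice relaxation ($\hbar=1$):

$$
\dot\rho=-i[H_s+g_0(a^\dagger S^-+aS^+),\rho]+2\kappa\mathcal D[a]\rho+\sum_j\Big(\tfrac{\gamma}{2}\mathcal D[\sigma_j^z]+\gamma_\downarrow\mathcal D[\sigma_j^-]+\gamma_\uparrow\mathcal D[\sigma_j^+]\Big)\rho .\tag{1}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $S^\pm=\sum_j\sigma_j^\pm$. The spin Hamiltonian $H_s$ contains the detunings $\Delta_j$, flip-flop couplings $J_{jk}$ and Ising couplings $Q_{jk}$. The inversion $p_j=\langle\sigma_j^z\rangle$ relaxes at the rate $\gamma_1=1/T_1=\gamma_\downarrow+\gamma_\uparrow$ toward $-p_{\rm eq}=(\gamma_\uparrow-\gamma_\downarrow)/\gamma_1\le0$.

With $g=g_0\sqrt N$, two cooperativities appear: $C=g^2/\kappa\Gamma$, where $\Gamma$ is the effective ensemble linewidth, and $C_0=g^2/\kappa\gamma$. The experiment has $(g,\kappa,\gamma)/2\pi=(4.53,\,0.418,\,0.179)$ MHz, $C=15.2$, $C_0=274$ and an initial inversion $p_0=0.285$. All proofs are in the Supplementary Material.

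## Results

**Dipolar interactions drain the ensemble to threshold**

As in Ref. [3], we build the sample from identical boxes of $n$ spins and treat the cavity field classically. Our *cluster model* keeps the full density matrix of the box, so it needs none of the three approximations on spin-spin correlations. We also treat the *rate model*, which adds the flip-flop rates of Ref. [3] to the Maxwell-Bloch equations.

We set $\gamma_1=0$ and take the detunings symmetric about the cavity frequency. Triggering noise enters as random kicks of the field with total size $\eta\le1$ (see Methods). The yield $Y$ is the number of photons emitted per spin, starting from an empty cavity and uncorrelated spins with inversion $p_0$.

**Result 1.** *Let the flip-flop couplings connect all spins of the box. In both models, for every initial state and every $\eta>0$, the system converges with probability one to a state with zero field and uniform inversion $p_\infty$ that is not above the masing threshold. In the rate model $p_\infty\le1/C$, and*

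$$
Y\ge\tfrac12\,(p_0-1/C)-4\eta .\tag{2}
$$

*In the cluster model, Eq. (2) holds with $1/C$ replaced by any $p_1>1/C$, provided that*

$$
K^2=\frac1n\sum_k\Big[\sum_j\big(|J_{jk}|+|Q_{jk}|\big)\Big]^2<K_1^2 .
$$

*The constant $K_1>0$ depends on $p_1$, $g$, $\kappa$, $\gamma$ and the line shape, but not on the size or geometry of the box.*

For the experimental parameters, Eq. (2) gives 0.11 photons per spin as $\eta\to0$, without a fitted spin density. The interactions are essential, as the next statement shows. Let $C_*$ be the largest cooperativity obtained by tuning the cavity across the line, so that $C_*=C$ for a line peaked at its center.

**Result 2.** *If $J_{jk}=Q_{jk}=0$, then*

$$
Y\le2p_0f_h+O(\eta),\qquad\Delta_h^2=4p_0(\gamma+g)\frac{g^2}{\kappa}\Big(1+p_0C_*\frac{\kappa^2}{\gamma^2}\Big),\tag{3}
$$

*where $f_h$ is the fraction of spins with $|\Delta_j|\le\Delta_h$.*

Now increase the width $W$ of a smooth line at fixed $C$, $\kappa$ and $\gamma$. Then $g^2\propto W$ and $\Delta_h\propto W^{3/4}$, so independent spins give $Y=O(W^{-1/4})$. An arbitrarily weak connected coupling restores the finite yield of Eq. (2). On any fixed time interval, weakly coupled spins follow the independent ones. In this limit, almost all photons therefore appear after the initial burst, and they are due to the interactions.

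**An entropy limit on microwave pumping**

Microwave pulses can restore the energy of the spins but cannot lower their entropy, while every emitted photon produces entropy through dephasing. We quantify this directly from Eq. (1), at finite $N$ and with a quantized field.

**Result 3.** *Let $H_s(t)$ be any time-dependent spin Hamiltonian. Let the cavity start empty and the spins start in any state, with von Neumann entropy $\mathcal S_0$. The number of photons emitted up to time $T$ satisfies*

$$
\mathcal N(T)\le\frac{C_0}{2}\Big[N\ln2-\mathcal S_0+\ln\!\big(1+\tfrac{C_0}{4}\big)+0.279\,N\gamma_1p_{\rm eq}^2T\Big]+(C_0+2)\kappa T .\tag{4}
$$

This covers selective pulses, field sweeps and interactions of any strength. It also covers drives sent through the cavity, if $\mathcal N$ is counted after subtracting the field that the empty cavity would transmit.

For $\gamma_1=0$, as in the model of Ref. [3], no drive can keep more than $C_0/2+1$ radiated photons in the cavity on long-time average. For the experiment this is 138 photons, or about 1.5 fW, although $N\approx9\times10^{12}$. Re-excitation alone therefore cannot sustain a macroscopic maser. With relaxation, the mean photon flux obeys

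$$
\Phi\le0.14\,C_0N\gamma_1p_{\rm eq}^2+(C_0+2)\kappa .\tag{5}
$$

**Pulsed masing close to the limit**

Equations (4) and (5) allow many photons per spin and per relaxation event. They are approached by re-inverting the spins after each burst, a form of punctuated superradiance [12]. The pulses act when there is no transverse coherence, so the phase of each burst remains free.

**Result 4.** *Consider identical resonant spins in the rate model, with vanishing seeds and $\kappa\to\infty$ at fixed $C_0$. For $\gamma_1=0$, a $\pi$ pulse after every burst gives*

$$
Y\ge\frac{C_0p_0^2}{4}-\frac1{4C_0}.\tag{6}
$$

*If $C_0p_{\rm eq}>2$ and relaxation is slow compared with the bursts, a suitable wait before each pulse gives a stable cycle with*

$$
\Phi=\frac{N\gamma_1p_{\rm eq}}{4\,\mathrm{artanh}(2/C_0p_{\rm eq})}\simeq\frac18\,C_0N\gamma_1p_{\rm eq}^2\qquad(C_0p_{\rm eq}\gg1).\tag{7}
$$

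The leading terms of Eqs. (6) and (7) are the exact optima of the rate model under single-spin control. They are also close to the quantum bounds. Equation (7) is about 90% of the extensive term in Eq. (5). For $C_0=274$ and $p_0=0.285$, Eq. (6) gives 5.57 photons per spin, against 5.65 for the leading term of Eq. (4). This is fifty times the self-induced yield guaranteed by Eq. (2).

The experiment is not in the bad-cavity limit, but the bound is nearly tight there too. For any detunings and couplings, a strong spin-locking drive gives at least $(C_0p_0^2/4)\,\kappa/(\kappa+\gamma)$ photons per spin, which is 3.9 for the experiment. That emission is locked to the phase of the drive.

**Continuous masing by gated hole refilling**

A continuous source needs resonant spins that stay inverted. Pulses on off-resonant spins cannot achieve this while the network is permanently connected and $T_1$ is long. In the rate model, the time-averaged inversion of every spin is then at most $O(\sqrt{\gamma_1})$, for any sequence of single-spin rotations.

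The remedy is to switch the dipolar contact, which can be done by splitting NV orientations with a magnetic field [13]. Continuous two-level masers that separate pumping from emission were considered long ago by Bolef and Chester [14].

We divide the spins into a resonant group B, with fraction $f$ and cooperativity $C_B$, and a reservoir A that does not couple to the cavity. Each cycle has length $\tau$ and two stages:

1. A is inverted by a $\pi$ pulse and exchanges excitations with B for a time $d\tau$, where $0<d<1$.
2. A is flipped back and relaxes for the rest of the cycle, with the A–B exchange switched off.

Group B is never pulsed. The cycle acts as a pump with effective inversion

$$
P=p_{\rm eq}\big[(1-f)(1-2d)-f\big].\tag{8}
$$

**Result 5.** *In the rate model, let the network be connected during stage 1. Let the line of B be symmetric, with a non-negative free-induction signal of mean duration below $1/2\kappa$. If $PC_B>1$, then for every $\tau$ and all sufficiently small $\gamma_1>0$ there is a masing solution with*

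$$
\Phi=\tfrac12N\gamma_1\,(P-1/C_B)+O(N\gamma_1^2).\tag{9}
$$

*This solution is asymptotically stable up to its free phase. Its relative amplitude modulation and its frequency shift are $O(\gamma_1)$.*

Gaussian, Lorentzian and heavy-tailed $q$-Gaussian lines have positive free-induction signals. In the experiment the duration is of order $1/\Gamma\approx50$ ns, while $1/2\kappa\approx190$ ns. With one of the four NV orientations on resonance, $f=1/4$ and $C_B\approx3.8$. For small $d$ the threshold is then $p_{\rm eq}>0.53$, and $\Phi\approx0.12\,N/T_1$ at $p_{\rm eq}=1$.

## Discussion

We have shown that self-induced masing follows from the connectivity of the dipolar network and does not depend on closure approximations for the spin correlations. Without relaxation, its continuation is limited by entropy, whatever drive is applied. With relaxation and a gated reservoir, hole refilling supports a maser of unlimited duration.

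These results do not predict the spacing of the revival pulses or the linewidth. The explicit yield of the cluster model requires weak couplings, which close NV pairs violate, so the number quoted for the experiment rests on the rate model.

Result 3 assumes two-level spins, memoryless dephasing and no measurement feedback. A drive that decouples part of the dephasing would raise the effective $C_0$. Result 5 assumes ideal pulses and gating, and it neglects the cavity coupling of the reservoir. Pulse errors and depolarization lower the effective $p_{\rm eq}$. The millisecond loss of inversion seen in Ref. [3] would therefore have to be suppressed before the scheme could be tested.

---

# Supplementary Material

The **Methods** define the models, and the **Theory Supplement** proves Results 1–5 in order.

## Methods

**Cluster model**

An overline denotes the average over the $n$ spins of the box. We write

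$$
\zeta_j=\gamma+i\Delta_j,\qquad F(t)=\overline{e^{-\zeta t}},\qquad 1/\Gamma=\hat F(0),
$$

where a hat denotes the Laplace transform. The box has $H_s=\sum_j\Delta_j\sigma_j^{ee}+H_{dd}$, with

$$
H_{dd}=\sum_{j<k}\big(J_{jk}\sigma_j^+\sigma_k^-+J_{jk}^*\sigma_k^+\sigma_j^-+Q_{jk}\sigma_j^{ee}\sigma_k^{ee}\big).
$$

With $\alpha=\langle a\rangle/\sqrt N$, $s_j=\langle\sigma_j^-\rangle$ and $S^\pm$ summed over the box,

$$
\dot\alpha=-\kappa\alpha-ig\,\overline s,\qquad\dot\rho=\mathcal L\rho-ig[\alpha^*S^-+\alpha S^+,\rho],\tag{S1}
$$

where $\mathcal L\rho=-i[H_s,\rho]+\frac\gamma2\sum_j\mathcal D[\sigma_j^z]\rho$. Only the cavity field is factorized, which is the standard limit of many boxes [15].

**Rate model**

Here the field equation is coupled to

$$
\dot s_j=-\zeta_js_j+ig\alpha p_j,\qquad\dot p_j=-4g\,\mathrm{Im}(\alpha^*s_j)-(Lp)_j-\gamma_1(p_j+p_{\rm eq}),\tag{S2}
$$

with $(Lp)_j=\sum_kw_{jk}(p_j-p_k)$ and $w_{jk}=4\gamma|J_{jk}|^2/[(\Delta_j-\Delta_k)^2+4\gamma^2]$. These are the equations of Ref. [3] with relaxation added and with the two mean-field dipolar terms in $\dot s_j$ omitted. They imply

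$$
\frac{d}{dt}\overline{p^2+4|s|^2}=-8\gamma\overline{|s|^2}-\frac2n\sum_{j<k}w_{jk}(p_j-p_k)^2-2\gamma_1\overline{p(p+p_{\rm eq})}.\tag{S3}
$$

Single-spin rotations leave this identity unchanged.

**Triggering noise and photon balance**

At the times $t_k=k/\kappa$, $k\ge0$, the field $\alpha$ jumps by independent complex amounts $u_k$. Each has a probability density, and $\sum_k|u_k|\le\eta$.

For $\gamma_1=0$, the quantity $E=|\alpha|^2+(1+\overline p)/2$ obeys $\dot E=-2\kappa|\alpha|^2$ between kicks in both models. A kick raises $\sqrt E$ by at most $|u_k|$. Starting from an empty cavity, we thus have $|\alpha|\le1+\eta$ and

$$
Y=2\kappa\|\alpha\|^2,\qquad\big|Y-\tfrac12\big(p_0-\overline p(\infty)\big)\big|\le4\eta ,\tag{S4}
$$

where $\|\cdot\|$ is the $L^2$ norm in time.

## Theory Supplement

**Approach to a uniform state**

Split $\rho=\rho_d+\rho_o$ into its diagonal and off-diagonal parts in the $\sigma^z$ basis. Dephasing damps every off-diagonal element at a rate of at least $\gamma$, so

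$$
\frac{d}{dt}\mathrm{tr}\rho^2\le-2\gamma\,\mathrm{tr}\rho_o^2 .
$$

Hence $\rho_o$ is square integrable in time. Since $\dot\rho$ is bounded, $\rho_o\to0$. The source $\overline s$ is linear in $\rho_o$, so $\alpha$ is also square integrable and tends to zero.

Let the configurations $x$ and $y$ differ by a flip-flop of spins $j,k$ with $J_{jk}\ne0$. Then

$$
\dot\rho_{xy}=-i(H_s)_{xy}(\rho_{yy}-\rho_{xx})+o(1).
$$

Integrating shows that the average of $\rho_{yy}-\rho_{xx}$ over a time window of any fixed length tends to zero. Its derivative is bounded, so it tends to zero pointwise.

On a connected network, such flip-flops link all configurations with the same excitation number $m$. Let $\Pi_m$ project onto these configurations, and let $q_m=\mathrm{tr}(\Pi_m\rho)$. The derivative $\dot q_m$ is bilinear in $\alpha$ and $\rho_o$, and is therefore integrable. Thus

$$
\rho\to\rho_*=\sum_mq_m(\infty)\,\Pi_m/\mathrm{tr}\,\Pi_m ,\tag{S5}
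$$

an equilibrium in which all spins have the same inversion.

In the rate model, Eq. (S3) shows that $s_j$, and $p_j-p_k$ on every link, are square integrable. As above, they tend to zero. The derivative of $\overline p$ is integrable, so $\overline p$ converges.

**Escape from states above threshold**

For an equilibrium of the form (S5), define

$$
O(t)=e^{t\mathcal L^\dagger}S^-,\qquad R(t)=\tfrac1n\mathrm{tr}\big(\rho_*[S^+,O(t)]\big),\qquad D(z)=z+\kappa-g^2\hat R(z).
$$

Consider the functional $\ell=\delta\alpha-\frac{ig}{n}\mathrm{tr}(\delta\rho\,\hat O(z))$ of a small deviation. We have $\mathcal L^\dagger\hat O=z\hat O-S^-$ and $\mathrm{tr}(\rho_*[S^-,\hat O])=0$. The linearized Eq. (S1) then gives

$$
\dot\ell=z\ell-D(z)\,\delta\alpha .
$$

We call the state *above threshold* if $D$ has a zero $z_0$ with $\mathrm{Re}\,z_0>0$, and we set $z=z_0$ in $\ell$. In the rate model the same relation holds with $R=pF$ and $\ell=\delta\alpha-ig\,\overline{\delta s/(z+\zeta)}$.

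Noise prevents convergence to such states. Results of this kind are known for stochastic approximation [16], and we give a direct argument.

Let $M$ be the Jacobian at the equilibrium. Choose $b\in(0,\mathrm{Re}\,z_0)$ different from the real parts of all eigenvalues of $M$. Suppose that two solutions differ only in the kick $u_k$, and that both stay in a small ball $U$ around the equilibrium from $t_k$ on. We shift $t_k$ to zero. Later kicks cancel in their difference $\delta$, so

$$
\dot\delta=M\delta+h,\qquad|h|\le\epsilon|\delta|,
$$

where $\epsilon\to0$ with the radius of $U$.

Put $\|\delta\|_b^2=\int_0^\infty e^{-2bt}|\delta|^2dt$, which is finite. The resolvent of $M$ is bounded and square integrable on the line $\mathrm{Re}\,z=b$. Plancherel's theorem therefore gives $\|\delta\|_b\le c\,(|\delta(0)|+\epsilon\|\delta\|_b)$, and so $\|\delta\|_b\le2c|\delta(0)|$ for small $\epsilon$. Because $\ell(\delta)$ stays bounded,

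$$
|\ell(\delta(0))|=\Big|\int_0^\infty e^{-z_0t}\ell(h)\,dt\Big|\le c'\epsilon\|\delta\|_b\le2cc'\epsilon|\delta(0)| .
$$

The initial difference lies in the field alone, so $|\ell(\delta(0))|=|\delta(0)|$. For small $U$ this forces $\delta(0)=0$.

Given all other kicks, at most one value of $u_k$ thus keeps the solution in $U$, and this has probability zero. Countably many open balls $U$ cover all equilibria above threshold, and there are countably many $k$. Almost surely, the limit is therefore not above threshold.

**Location of the threshold**

Let $D_0(z)=z+\kappa-g^2p\hat F(z)$. For a symmetric line, $D_0$ is real on the positive axis, and $D_0(0)=\kappa(1-pC)$. It has a positive zero whenever $p>1/C$. With Eq. (S4), this proves Eq. (2) for the rate model.

For the cluster model we use the seminorm $\|A\|_*^2=\mathrm{tr}\,\rho_*(A^\dagger A+AA^\dagger)$. It has three properties.

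- It is preserved by $H_s$, which commutes with $\rho_*$. Operators that lower $m$ by one are purely off-diagonal, so for them $\|e^{t\mathcal L^\dagger}A\|_*\le e^{-\gamma t}\|A\|_*$.
- The Cauchy–Schwarz inequality gives $|\mathrm{tr}\,\rho_*[S^+,A]|\le\|S^-\|_*\|A\|_*=\sqrt n\,\|A\|_*$.
- Terms $\sigma_k^-B_k$ with different $k$ are orthogonal if each $B_k$ is diagonal and acts on the other spins.

Without interactions, $O(t)$ equals $O_0(t)=\sum_je^{-\zeta_jt}\sigma_j^-$, which gives $R=pF$. Since

$$
[H_{dd},\sigma_j^-]=\sum_k\big(J_{jk}\sigma_j^z\sigma_k^--Q_{jk}\sigma_j^-\sigma_k^{ee}\big),
$$

the third property gives $\|[H_{dd},O_0(t)]\|_*\le\sqrt n\,Ke^{-\gamma t}$. Duhamel's formula and the first two properties then yield

$$
|R(t)-pF(t)|\le Kte^{-\gamma t},\qquad|D(z)-D_0(z)|\le g^2K/\gamma^2\quad(\mathrm{Re}\,z\ge0).\tag{S6}
$$

For each $p\in[p_1,1]$, surround a positive zero of $D_0$ by a circle in the right half-plane on which $D_0\ne0$. By Rouché's theorem, $D$ has a zero inside for nearby $p$ and small $K$. Compactness of $[p_1,1]$ gives a common $K_1$. This completes Result 1.

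**Yield without interactions**

For independent spins, $\frac{d}{dt}(p_j^2+4|s_j|^2)=-8\gamma|s_j|^2$. Hence $|p_j|\le p_0$ and $|s_j|\le p_0/2$. The individual yields $y_j=[p_0-p_j(\infty)]/2$ satisfy

$$
0\le y_j\le p_0,\qquad\|s_j\|^2=\frac{p_0^2-p_j(\infty)^2}{8\gamma}\le\frac{p_0y_j}{2\gamma}.\tag{S7}
$$

Set $\alpha=0$ and $p_j=p_0$ for $t<0$, and define $r_j(t)=g\int_t^\infty e^{-\zeta_j^*(t'-t)}\alpha(t')\,dt'$. Then

$$
\frac{d}{dt}(r_j^*s_j)=-g\alpha^*s_j+igp_jr_j^*\alpha,\qquad\frac{d}{dt}|r_j|^2=2\gamma|r_j|^2-2g\,\mathrm{Re}(r_j^*\alpha).
$$

We insert these into $y_j=2g\int\mathrm{Im}(\alpha^*s_j)\,dt$ and integrate by parts. Since $|\dot p_j|\le2gp_0(1+\eta)$,

$$
y_j=\int_{-\infty}^\infty(2\gamma p_j+\dot p_j)|r_j|^2dt\le2p_0(\gamma+g)\|r_j\|^2+O(\eta).\tag{S8}
$$

The kicks add a term of $L^2$ norm $O(\eta)$ to $\alpha$. We drop this term at the cost of further $O(\eta)$ errors. The field equation and Eq. (S7) then give $\|\dot\alpha\|^2\le g^2\|\overline s\|^2\le g^2p_0Y/2\gamma$.

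In terms of the Fourier transform $\tilde\alpha$,

$$
\|r_j\|^2=g^2\int\frac{d\omega}{2\pi}\frac{|\tilde\alpha(\omega)|^2}{\gamma^2+(\omega-\Delta_j)^2}.
$$

By the definition of $C_*$, the spin average of $g^2/[\gamma^2+(\omega-\Delta_j)^2]$ is at most $\kappa C_*/\gamma$. With $\Delta_j^2\le2(\omega-\Delta_j)^2+2\omega^2$, we obtain

$$
\overline{\Delta^2\|r\|^2}\le2g^2\|\alpha\|^2+\frac{2\kappa C_*}{\gamma}\|\dot\alpha\|^2\le\frac{g^2Y}{\kappa}\Big(1+p_0C_*\frac{\kappa^2}{\gamma^2}\Big).
$$

Equation (S8) now gives $\overline{\Delta^2y}\le\Delta_h^2Y/2$. Spins with $|\Delta_j|>\Delta_h$ thus supply at most half of the yield, and the others supply at most $p_0f_h$. This proves Result 2.

**Entropy bound**

We truncate the cavity at an arbitrary photon number and mix a small multiple of the identity into the initial state. Then $\rho(t)$ is a positive definite matrix with eigenvalues $\lambda_\mu$. The estimates do not depend on either regularization and pass to the limit. A drive through the cavity is moved into $H_s(t)$ by displacing $a$.

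The Hamiltonian does not change the total entropy $\mathcal S$. A dissipator $\mathcal D[V]$ contributes

$$
\dot{\mathcal S}_V=\sum_{\mu\nu}|V_{\mu\nu}|^2\lambda_\nu\ln\frac{\lambda_\nu}{\lambda_\mu}\ge\langle V^\dagger V\rangle\ln\frac{\langle V^\dagger V\rangle}{\langle VV^\dagger\rangle},\tag{S9}
$$

by the log-sum inequality. We treat the three dissipative processes in turn.

*Cavity loss.* The inequality $x\ln(x/y)\ge x-y$ shows that the contribution is at least $-2\kappa$. Sharper forms of this estimate are known [19].

*Relaxation.* Spin $j$ contributes at least $\gamma_1(p_j+p_{\rm eq})\,\mathrm{artanh}\,p_j$. This is negative only for $p_j=-xp_{\rm eq}$ with $0<x<1$. By convexity of artanh on $[0,1)$, its magnitude there is at most

$$
\gamma_1p_{\rm eq}^2\max_x\,(1-x)\,\mathrm{artanh}\,x<0.279\,\gamma_1p_{\rm eq}^2 .
$$

*Dephasing.* The contribution is $\dot{\mathcal S}_\gamma=\frac\gamma4\sum_jI_j$, where

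$$
I_j=\sum_{\mu\nu}|(\sigma_j^z)_{\mu\nu}|^2(\lambda_\mu-\lambda_\nu)\ln\frac{\lambda_\mu}{\lambda_\nu}.
$$

We bound it from below by the photon current, in the spirit of Ref. [18]. With $n_c=\langle a^\dagger a\rangle$ and $A_j=a\sigma_j^++a^\dagger\sigma_j^-$, this current is

$$
\mathcal J=\dot n_c+2\kappa n_c=\frac{ig_0}{2}\sum_j\langle[\sigma_j^z,A_j]\rangle .
$$

In the eigenbasis of $\rho$, each commutator equals $\sum_{\mu\nu}(\lambda_\mu-\lambda_\nu)(\sigma_j^z)_{\mu\nu}(A_j)_{\nu\mu}$. The inequality $(\lambda-\lambda')^2\le\frac12(\lambda+\lambda')(\lambda-\lambda')\ln(\lambda/\lambda')$ and Cauchy–Schwarz give

$$
|\langle[\sigma_j^z,A_j]\rangle|^2\le I_j\langle A_j^2\rangle\le I_j(n_c+1).
$$

This is Bogoliubov's inequality [17], with $-\ln\rho$ in place of the Hamiltonian. Summing over $j$ yields $\mathcal J^2\le\kappa C_0(n_c+1)\dot{\mathcal S}_\gamma$. Since $[\mathcal J-2\kappa(n_c+1)]^2\ge0$, it follows that

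$$
\dot{\mathcal S}_\gamma\ge\frac4{C_0}(\dot n_c+\kappa n_c-\kappa).\tag{S10}
$$

Adding the three contributions and integrating, with $\mathcal N=2\kappa\int_0^Tn_c\,dt$, we find

$$
\frac{2\mathcal N}{C_0}\le\Big[\mathcal S(T)-\frac{4n_c(T)}{C_0}\Big]-\mathcal S_0+0.279N\gamma_1p_{\rm eq}^2T+\Big(2+\frac4{C_0}\Big)\kappa T .
$$

By the Gibbs variational principle, the square bracket is at most

$$
N\ln2-\ln(1-e^{-4/C_0})\le N\ln2+\ln(1+C_0/4).
$$

This proves Result 3.

**Protocols that approach the bound**

For identical resonant spins in a bad cavity, $\alpha=-igs/\kappa$ and the exchange term vanishes. Equation (S2) with $\gamma_1=0$ becomes

$$
\dot s=\gamma(C_0p-1)s,\qquad\dot p=-4\gamma C_0|s|^2 .
$$

These equations conserve $(p-1/C_0)^2+4|s|^2$, as in the theory of radiation damping [20]. A burst starting at $p>1/C_0$ ends at $2/C_0-p$ and emits $p-1/C_0$ photons per spin. The following $\pi$ pulse leaves the inversion $p-2/C_0$.

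The sequence stops after $m$ bursts, where $m$ is an integer nearest to $C_0p_0/2$. The total yield is

$$
Y=mp_0-\frac{m^2}{C_0}=\frac{C_0p_0^2}{4}-\frac{(m-C_0p_0/2)^2}{C_0},
$$

which gives Eq. (6).

With a wait $t_w$ before each pulse, one cycle maps

$$
p\mapsto p_{\rm eq}-(p_{\rm eq}-p+2/C_0)\,e^{-\gamma_1t_w},
$$

which is a contraction. For $\gamma_1t_w=2\,\mathrm{artanh}(2/C_0p_{\rm eq})$, its fixed point is $p=p_{\rm eq}/2+1/C_0$. Each cycle then emits $Np_{\rm eq}/2$ photons, which gives Eq. (7) and completes Result 4.

For optimality in the rate model, note that the field equation gives $2\kappa\|\alpha\|^2\le2\gamma C_0\|\overline s\|^2$ on any interval $[0,T]$. Equation (S3) and $-p(p+p_{\rm eq})\le p_{\rm eq}^2/4$ then imply

$$
\mathcal N(T)/N\le C_0p_0^2/4+C_0\gamma_1p_{\rm eq}^2T/8 .
$$

For the spin lock, set $\gamma_1=0$, rotate the spins to the $x$ axis, and add $\Omega X$ to the Hamiltonian, with $X=\sum_j\sigma_j^x$. The photon number stays bounded uniformly in $\Omega$. For the total Hamiltonian $H$, we therefore have

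$$
\langle H\rangle/\Omega=\langle X\rangle+O(1/\Omega),\qquad\frac{d}{dt}\langle H\rangle/\Omega=-\gamma\langle X\rangle+O(1/\Omega).
$$

Thus $\langle X\rangle\to Np_0e^{-\gamma t}$ as $\Omega\to\infty$. The exact equation $\frac{d}{dt}\mathrm{Im}\langle a\rangle=-\kappa\,\mathrm{Im}\langle a\rangle-g_0\langle X\rangle/2$, together with $n_c\ge(\mathrm{Im}\langle a\rangle)^2$, gives the yield quoted in the main text.

**Continuous-wave solution**

We first explain why gating is needed. Averaging Eq. (S3) over a long time shows that the mean of $\overline p$ is not positive. It also shows that the mean of $\sum_{j<k}w_{jk}(p_j-p_k)^2$ is at most $n\gamma_1p_{\rm eq}^2/4$. On a fixed connected network, the mean of every $p_j$ is then at most $O(\sqrt{\gamma_1})$.

*Reduced equations.* In the gated scheme, we reverse the sign of $p_j$ for $j\in A$ during stage 2. This removes the pulses from the equations. Spin $j$ relaxes toward $\pi_j(t)$, which is $+p_{\rm eq}$ for A in stage 2 and $-p_{\rm eq}$ otherwise. Writing $[\cdot]_\tau$ for the cycle average, we have $[\overline\pi]_\tau=P$.

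Terms containing $1/\zeta_j$ or $e^{-\zeta_jt}$ are now set to zero on A. The moments

$$
m_k=\overline{\zeta^{-k}}=\int_0^\infty\frac{t^{k-1}}{(k-1)!}F(t)\,dt
$$

are positive, and the condition on the mean duration reads $2\kappa m_2<m_1$. The threshold inversion is $p_B=1/C_B=\kappa/(g^2m_1)$.

We remove the free phase by using $I=|\alpha|^2$ and $\xi_j=s_j/(ig\alpha)$, with $\xi_j=0$ on A. With $\chi=\dot\alpha/\alpha=g^2\overline\xi-\kappa$,

$$
\begin{aligned}
\dot I&=2I\,\mathrm{Re}\chi,\qquad\dot\xi_j=-(\zeta_j+\chi)\xi_j+p_j\quad(j\in B),\\
\dot p_j&=-4g^2I\,\mathrm{Re}\,\xi_j-(L(t)p)_j-\gamma_1(p_j-\pi_j).
\end{aligned}\tag{S11}
$$

The excess excitation $u=\overline p+2I-p_B$ obeys the exact equation

$$
\dot u=-4\kappa I+\gamma_1(\overline\pi-p_B-u+2I).\tag{S12}
$$

*Linearization.* For $\gamma_1=0$, the point $I=0$, $p_j=p_B$, $\xi_j=p_B/\zeta_j$ is an equilibrium with a block-triangular linearization. The $p$ block contracts all vectors of zero mean over one cycle, because the network is connected in stage 1.

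The eigenvalues of the $\xi$ block are among the $-\zeta_j$ and the zeros of $D_0(z)/z$ at $p=p_B$. None lies in the closed right half-plane. For $z\ne0$ there, $F\ge0$ gives $|z+\kappa|>\kappa\ge g^2p_B|\hat F(z)|$. At the origin, $D_1:=D_0'(0)=1+\kappa m_2/m_1>0$.

Only this stability and the inequalities for $m_k$ are used below. Both persist for large symmetric samples drawn from an admissible line.

The only neutral directions are thus $u$ and $I$. We apply the center manifold theorem [21] to the one-cycle map, with $\gamma_1$ as a parameter. It provides a locally attracting invariant manifold, of any finite smoothness, tangent to these directions. A nearby fixed point that is asymptotically stable on this manifold is asymptotically stable in the full system.

*Dynamics on the manifold.* To first order at $\gamma_1=0$, write

$$
\delta p_j=u-2I-I\psi_j(t),\qquad\delta\xi_j=ua_j+Ib_j(t),\qquad\chi=u\chi_u+I\chi_I(t),
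$$

with $\tau$-periodic coefficients and $\overline\psi=0$. To this order, $\dot u=-4\kappa I$ and $\dot I=0$. Equation (S11) gives

$$
\begin{aligned}
0&=1-\zeta_ja_j-p_B\chi_u/\zeta_j,\\
\dot b_j&=4\kappa a_j-\zeta_jb_j-p_B\chi_I/\zeta_j-2-\psi_j,\\
\dot\psi_j&=-(L\psi)_j+4\kappa(c_j-1),\qquad c_j=\mathrm{Re}(1/\zeta_j)/m_1 .
\end{aligned}
$$

The first line and $\chi_u=g^2\overline a$ give $\chi_u=g^2m_1/D_1>0$. Multiplying the third line by $\psi_j$ and averaging gives $4\kappa[\overline{c\psi}]_\tau=[\overline{\psi L\psi}]_\tau\ge0$. Averaging the second line and using $\chi_I=g^2\overline b$, we find

$$
\mathrm{Re}[\chi_I]_\tau=-\frac{g^2}{D_1}\Big\{2(m_1-2\kappa m_2)+\frac{4\kappa^2m_3}{D_1}+m_1[\overline{c\psi}]_\tau\Big\}<0 .\tag{S13}
$$

The last term describes the spectral hole. It is stabilizing for every network.

*Existence.* A solution with $I\ne0$ is periodic if $\int_0^\tau\mathrm{Re}\chi\,dt=0$ and $u(\tau)=u(0)$. At the origin, the Jacobian of these two conditions with respect to $(u(0),I(0))$ is triangular, with diagonal entries $\tau\chi_u$ and $-4\kappa\tau$.

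The implicit function theorem therefore gives a periodic solution with $u$, $I$ and $\chi$ of order $\gamma_1$. By Eq. (S12),

$$
I=\gamma_1(P-p_B)/4\kappa+O(\gamma_1^2)>0 ,
$$

and $\Phi=2\kappa NI$ is Eq. (9). The estimate $\chi=O(\gamma_1)$ bounds the amplitude modulation and the frequency shift.

*Stability.* In the variables $(\delta\ln I,\delta u)$, the variational matrix is

$$
\begin{pmatrix}2I\,\mathrm{Re}\chi_I+O(\gamma_1^2)&2\chi_u+O(\gamma_1)\\-4\kappa I+O(\gamma_1^2)&-\gamma_1\end{pmatrix}.
$$

Rescaling $\delta u$ by $\sqrt{\gamma_1}$ shows that the Floquet multipliers are $1\pm i\tau\sqrt{8\kappa\chi_uI}+O(\gamma_1)$, a complex conjugate pair. By Liouville's formula, their product is

$$
\exp\big\{\tau\big(2I\,\mathrm{Re}[\chi_I]_\tau-\gamma_1\big)+O(\gamma_1^2)\big\},
$$

which is less than one by Eq. (S13). Both multipliers lie inside the unit circle, which proves Result 5.
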